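\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short construction of the fmKdV dipole]{A short construction of the
dipole for the fractional modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eychenne and Valet showed that the equation
$\partial_t u+\partial_x(-|D|^\alpha u+u^3)=0$, $1<\alpha<2$, has a dipole: a
solution made, for large times, of two solitary waves with opposite signs and the
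same limiting velocity. We give a short proof, which also improves the rate of
convergence from $t^{-\frac{\alpha-1}{4(\alpha+3)}}$ to
$t^{-\frac{\alpha-1}{\alpha+3}}$ and corrects the explicit constant in the distance
between the waves. The approximate solution is just the difference of two solitary
waves. The conservation laws bound the error by one localised mass, which satisfies
a scalar differential inequality. No correction profile, weighted energy,
pseudo-differential calculus or topological argument is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
We consider real solutions of the fractional modified Korteweg-de Vries equation
\begin{equation}\tag{fmKdV}\label{fmKdV}
\partial_t u+\partial_x\left(-|D|^\alpha u+u^3\right)=0,\qquad x\in\R,\quad 1<\alpha<2,
\end{equation}
where $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. This family
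joins the modified Benjamin-Ono equation ($\alpha=1$) to the modified KdV equation
($\alpha=2$). It is $L^2$-subcritical, and globally well-posed in
$H^{\frac\alpha2}(\R)$ by a result of Guo \cite{Guo}, recalled in
Appendix~\ref{app:WP}. The flow preserves the mass $M$ and the sum $H$ of the mass
and the energy:
\[
M(u):=\frac12\int u^2,\qquad
H(u):=\frac12\int\left(u^2+(|D|^{\frac\alpha2}u)^2\right)-\frac14\int u^4 .
\]

\subsection{Ground states and solitary waves}
Let $Q$ be the ground state, that is, the even positive solution of
\begin{equation}\label{eq:Q}
|D|^\alpha Q+Q-Q^3=0
\end{equation}
which optimises the associated Gagliardo-Nirenberg inequality. Its existence is due
to Weinstein \cite{W87} and its uniqueness to Frank and Lenzmann \cite{FL}. For
$c>0$, the function $Q_c(x):=c^{\frac12}Q(c^{\frac1\alpha}x)$ gives the solitary
waves $\pm Q_c(x-ct)$.

\subsection{Dipoles and main theorem}
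Two solitary waves of opposite signs repel each other. When their velocities have
the same limit, this repulsion governs their distance, and the solution is called a
dipole. Eychenne and Valet \cite{EV} constructed one for \eqref{fmKdV}. We give a
new proof of their theorem, in the following stronger form.

\begin{theo}\label{th:main}
Let $\alpha\in(1,2)$. There are $T_0,C>0$ and a solution
$U\in C([T_0,+\infty),H^{\frac\alpha2}(\R))$ of \eqref{fmKdV} such that, for all
$t\geq T_0$,
\[
\left\|U(t)+Q\left(\cdot-t-\frac a2t^{\frac2{\alpha+3}}\right)
-Q\left(\cdot-t+\frac a2t^{\frac2{\alpha+3}}\right)\right\|_{H^{\frac\alpha2}}
\leq Ct^{-\frac{\alpha-1}{\alpha+3}},
\]
where, with $c_\alpha:=\frac1\pi\Gamma(\alpha+1)\sin\frac{\pi\alpha}2$,
\begin{equation}\label{def:a}
a:=\left(\frac{\alpha+3}2\sqrt{\frac{-4b_1}{\alpha+1}}\right)^{\frac2{\alpha+3}},
\qquad
b_1:=-\frac{2\alpha(\alpha+1)}{\alpha-1}\,c_\alpha\,
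\frac{\|Q\|_{L^3}^6}{\|Q\|_{L^2}^2}.
\end{equation}
\end{theo}

The rate in \cite{EV} is $t^{-\frac{\alpha-1}{4(\alpha+3)}}$.

\begin{rema}[The value of $b_1$]
The formula printed in the arXiv version of \cite{EV} differs from \eqref{def:a} in
two places. First, it contains the divergent integral
$\int_0^\infty e^{-1/r^\alpha}dr$. This is a misprint for
$\int_0^\infty e^{-r^{1/\alpha}}dr=\Gamma(\alpha+1)$, as Section~2 of that paper
shows. Second, it has $(\alpha+1)^2$ instead of $\alpha(\alpha+1)$. Both proofs
actually lead to
\[
b_1=-\frac{(\alpha+1)c_\alpha\|Q\|_{L^3}^6}{\la Q,\Lambda Q\ra},
\qquad\text{where}\quad (|D|^\alpha+1-3Q^2)\Lambda Q=-Q .
\]
The even solution of the last equation is $\Lambda Q=\frac12Q+\frac1\alpha xQ'$,
whereas in \cite{EV} the scalar product is evaluated with $\frac\alpha{\alpha+1}$
times this function. Thus \eqref{def:a} is the constant of \cite{EV} with this
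normalisation corrected. We do not claim the estimate with the printed value.
\end{rema}

\subsection{Related results}
Dipoles were found for mKdV by Wadati and Ohkuma \cite{WO}, by inverse scattering.
Without integrability, strongly interacting solitary waves were constructed by
Krieger, Martel and Rapha\"el \cite{KrMR} for the Hartree equation, by Nguyen
\cite{Ngu} for the generalised KdV equations, and by Lan and Wang \cite{LW} for the
generalised Benjamin-Ono equations. These works first add correction terms to the
sum of solitary waves, and then estimate the remaining error by an energy method.
The proof in \cite{EV} is of this type. It uses a three-term expansion of $Q$ at
infinity, six profiles around each wave, a weighted energy handled by
pseudo-differential calculus, and a shooting argument.

The closest method to ours is that of Jendrej \cite{Jen}, who describes the strongly
interacting two-solitons of supercritical generalised KdV equations without refining
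the ansatz; see also \cite[Theorem 1.2]{LW}. From that work we take the idea of
relying on conservation laws and localised momenta, the correction of the positions
by an antiderivative of $\Lambda Q$, and the form of Lemma~\ref{lem:coer}. As both
papers point out, the conservation laws alone do not control the error in the
subcritical case, which is ours. Proposition~\ref{prop:main} overcomes this for the
solutions needed in the construction.

Several other ingredients are classical. Combining the energy with localised masses
goes back to Martel, Merle and Tsai \cite{MMT}. For a non-local dispersion, the flux
of mass was estimated by Gustafson, Takaoka and Tsai \cite{GTT} and by Kenig, Martel
and Robbiano \cite{KeMR}; Lemma~\ref{lem:flux} is an elementary estimate of the same
kind. Solving backwards in time and passing to the limit is the scheme of Merle
\cite{Mer} and Martel \cite{Mar}. Normalising a sequence of solutions at an exit time
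is done, for instance, by Martel, Merle and Rapha\"el \cite{MMR}.

\subsection{Ideas of the proof}
Let $A:=1+|D|^\alpha$. The change of unknown $U(t,x)=-w(t,x-t)$ turns \eqref{fmKdV}
into
\begin{equation}\label{eq:w}
\partial_tw=\partial_yH'(w),\qquad H'(w)=Aw-w^3,
\end{equation}
and Theorem~\ref{th:main} into the next statement.

\begin{theo}\label{th:w}
There are $T_0,C>0$ and a solution $w\in C([T_0,+\infty),H^{\frac\alpha2}(\R))$ of
\eqref{eq:w} such that, for all $t\geq T_0$,
\begin{equation}\label{eq:goal}
\left\|w(t)-Q\left(\cdot-\frac a2t^{\frac2{\alpha+3}}\right)
+Q\left(\cdot+\frac a2t^{\frac2{\alpha+3}}\right)\right\|_{H^{\frac\alpha2}}
\leq Ct^{-\frac{\alpha-1}{\alpha+3}}.
\end{equation}
\end{theo}

We write $w=Q_{1+\mu}(\cdot-z_1)-Q_{1-\mu}(\cdot-z_2)+\eps$. The velocity $\mu$ is
not a free parameter: it is the explicit function of $z=z_1-z_2$ for which the two
waves have $H\approx2H(Q)$. Let $p$ be the excess of mass that $\eps$ creates on the
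right, measured with a cut-off $\phi$. The conservation laws give
$\|\eps\|_{H^{\alpha/2}}^2\lesssim\mu|p|+\mu^3$, so it is enough to show that
$p=O(\mu^2)$.

The main point is to let $\phi$ increase almost linearly across the whole gap between
the waves, and to keep track of the constants. Put $\gamma=(\alpha+1)\mu/z$. The
quadratic energy of $\eps$ in the gap is at most about $4\mu p$, and it follows that
the flux of mass carried by $\eps$ is at most about $\frac52\gamma p$. Up to a small
correction of $p$, we get $\dot p\geq(1-\frac52)\gamma p$ at main order, while
$\mu^{-2}$ grows at the rate $2\gamma$. Since $1-\frac52+2>0$, the ratio $p/\mu^2$
stays bounded backwards in time.

All these estimates are expressed in terms of $z$ and not of $t$. We may therefore
choose the origin of time at the end, and this replaces the shooting argument.

\subsection{Outline of the paper}
Section~\ref{sec:Q} recalls the properties of $Q$. Section~\ref{sec:V} computes the
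energy, mass and flux of the approximation, and Section~\ref{sec:mod} gives the
modulation equations. Theorem~\ref{th:w} is proved in Section~\ref{sec:proof}. The
appendices contain the well-posedness statement and the proofs of two short lemmas.
Apart from textbook facts, only Theorems~\ref{th:FL} and~\ref{th:WP} are used without
proof.

\subsection{Notations}
We write $\la f,g\ra=\int fg$, $\la y\ra=(1+y^2)^{\frac12}$,
$\hat f(\xi)=\int e^{-iy\xi}f(y)dy$, $H^\infty=\bigcap_sH^s(\R)$, and
\[
e(f):=f^2+(|D|^{\frac\alpha2}f)^2,\qquad \|f\|^2:=\int e(f).
\]
This is a norm on $H^{\frac\alpha2}(\R)$, and $\|f\|_{L^\infty}\lesssim\|f\|$ since
$\alpha>1$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend
only on $\alpha$ and on two fixed cut-off functions. The symbol $o(1)$ denotes a
quantity bounded by a function of $z$ alone which tends to $0$ as $z\to+\infty$.
A dot denotes a time derivative.

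\section{Ground state}\label{sec:Q}

\subsection{Properties of the ground state}

\begin{theo}[\cite{FL}, see also \cite{W87,KeMR}]\label{th:FL}
We have $Q\in H^\infty$ and $|Q(y)|+|yQ'(y)|\lesssim\la y\ra^{-1-\alpha}$. The
operator $L:=A-3Q^2$ on $L^2(\R)$ has essential spectrum $[1,+\infty)$ and exactly one
negative eigenvalue, which is simple. Its kernel is spanned by $Q'$.
\end{theo}

Let $\Lambda Q_c:=\partial_cQ_c$ and $\Lambda Q:=\frac12Q+\frac1\alpha yQ'$, its value
at $c=1$. By scaling, and then by differentiation in $c$,
\begin{equation}\label{eq:Qc}
H'(Q_c)=(1-c)Q_c,\qquad L\Lambda Q=-Q .
\end{equation}
In particular $\Lambda Q\in H^\alpha$. For $c\in[\frac12,2]$ we thus have
$\|Q_c-Q\|_{H^\alpha}\lesssim|c-1|$ and
$|Q_c|+|Q_c'|+|\Lambda Q_c|\lesssim\la y\ra^{-1-\alpha}$. Integrating \eqref{eq:Q}
gives $\int Q=\int Q^3$, and scaling gives $M(Q_c)=c^{1-\frac1\alpha}M(Q)$. We set
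\[
m:=\la Q,\Lambda Q\ra=\frac{\alpha-1}{2\alpha}\|Q\|_{L^2}^2>0,\qquad
\kappa:=c_\alpha\Big(\int Q\Big)^2=c_\alpha\|Q\|_{L^3}^6,
\]
so that \eqref{def:a} reads
\begin{equation}\label{eq:a}
b_1=-(\alpha+1)\kappa/m,\qquad a^{\frac{\alpha+3}2}=(\alpha+3)\sqrt{\kappa/m}.
\end{equation}
By \eqref{eq:Qc}, $\frac d{dc}H(Q_c)=(1-c)\frac d{dc}M(Q_c)$. Hence, for
$|s|\leq\frac12$,
\begin{equation}\label{eq:MH}
M(Q_{1+s})=M(Q)+ms+O(s^2),\qquad H(Q_{1+s})=H(Q)-\frac m2s^2+O(|s|^3).
\end{equation}

\subsection{The linearized operator}
We use Weinstein's coercivity property \cite{W85} in the following local form, proved
in Appendix~\ref{app:coer}.

\begin{lemm}\label{lem:coer}
There is $\lambda\in(0,1)$ with the following property. For every $\eta>0$ there is
$\rho>0$ such that, for all $f\in H^{\frac\alpha2}(\R)$,
\[
3\int Q^2f^2\leq(1-\lambda)\int_{-\rho}^\rho e(f)+\eta\|f\|^2
+\frac1\lambda\left(\la f,Q\ra^2+\la f,Q'\ra^2\right).
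\]
\end{lemm}

\section{Construction of the approximation}\label{sec:V}

\subsection{The flux of mass}
Let $\phi$ be a function with $\phi'\in C_c^\infty(\R)$. For $f,g\in H^\infty$, define
the symmetric form
\[
B_\phi(f,g):=-\frac12\int\phi\,\left(f\,\partial_yAg+g\,\partial_yAf\right).
\]
If $w$ is an $H^\infty$ solution of \eqref{eq:w}, and $\phi$ is allowed to depend on
time, then
\begin{equation}\label{eq:kato}
\frac d{dt}\,\frac12\int\phi w^2
=-B_\phi(w,w)+\frac34\int\phi'w^4+\frac12\int(\partial_t\phi)w^2 .
\end{equation}
The only commutator estimate we need is the following one, proved in
Appendix~\ref{app:flux}.

\begin{lemm}\label{lem:flux}
For all such $\phi$ and all $f\in H^\infty$,
\[
\left|B_\phi(f,f)-\frac12\int\phi'\left(f^2+(\alpha+1)(|D|^{\frac\alpha2}f)^2\right)\right|
\lesssim\big\||\xi|^\alpha\widehat{\phi'}\big\|_{L^1}\|f\|_{L^2}^2 .
\]
\end{lemm}

\subsection{Approximate solution}
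Let $z_1,z_2\in\R$, with $z:=z_1-z_2$ large. We define
\begin{equation}\label{def:mu}
\mu=\mu(z):=\sqrt{\kappa/m}\;z^{-\frac{\alpha+1}2},\qquad
\gamma:=-2\mu'(z)=(\alpha+1)\frac\mu z .
\end{equation}
Since $\alpha>1$, we have $z^{-\alpha}\lesssim\mu$ and
$z^{-\alpha-\frac12}\lesssim\mu^{\frac32}$. The approximation is
\[
V=V(z_1,z_2):=R_1-R_2,\qquad R_1:=Q_{1+\mu}(\cdot-z_1),\quad R_2:=Q_{1-\mu}(\cdot-z_2).
\]
We define $\Lambda R_1,\Lambda R_2$ in the same way from $\Lambda Q_{1\pm\mu}$, and put
$\tR_j:=Q(\cdot-z_j)$, $\Lambda\tR_j:=\Lambda Q(\cdot-z_j)$. Thus
$\|R_j-\tR_j\|_{H^\alpha}\lesssim\mu$. Cutting the line at $\frac12(z_1+z_2)$ shows
that
\begin{equation}\label{eq:inter}
|f|+|g|\lesssim\la y\ra^{-1-\alpha}\quad\Longrightarrow\quad
\|f(\cdot-z_1)g(\cdot-z_2)\|_{L^1\cap L^\infty}\lesssim\mu^2 .
\end{equation}
Together with \eqref{eq:Qc}, this gives
\begin{equation}\label{eq:H'V}
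\begin{gathered}
H'(V)=-\mu(R_1+R_2)+3R_1R_2V,\\
\|R_1R_2V\|_{L^1\cap L^\infty}\lesssim\mu^2,\qquad
\|V^2-\tR_1^2-\tR_2^2\|_{L^\infty}\lesssim\mu .
\end{gathered}
\end{equation}

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac1{12}]$ and to $1$ on
$[\frac{11}{12},+\infty)$, with $0\leq\chi'\leq\frac54$. This is possible because
$\frac54\cdot\frac56>1$. We set
\[
\phi(y):=\chi\Big(\frac{y-z_2}z\Big),\qquad B:=B_\phi,\qquad
J:=\Big[z_2+\frac z{12},\,z_1-\frac z{12}\Big].
\]
Then $0\leq\phi'\leq\frac5{4z}\mathbf 1_J$ and
$\||\xi|^\alpha\widehat{\phi'}\|_{L^1}=Cz^{-1-\alpha}$. Lemma~\ref{lem:flux} and
polarisation give
\begin{equation}\label{eq:B}
B(f,f)\leq\frac\gamma\mu\left(\frac58\int_Je(f)+o(1)\|f\|^2\right),\qquad
|B(f,g)|\lesssim\frac{\|f\|\,\|g\|}z .
\end{equation}
By the decay of $Q$, we also have
\begin{equation}\label{eq:tails}
\|(1-\phi)R_1\|_{L^2}+\|\phi R_2\|_{L^2}+\|V\|_{L^2(J)}+\|V\|_{L^\infty(J)}
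\lesssim\mu^{\frac32}.
\end{equation}

\begin{propo}\label{prop:V}
For $z$ large and all $\eps\in H^\infty$,
\begin{gather}
M(V)=2M(Q)+O(\mu^2),\qquad \frac12\int\phi V^2=M(Q)+m\mu+O(\mu^2),\label{eq:MV}\\
H(V)=2H(Q)+O(\mu^3),\label{eq:HV}\\
B(V+\eps,V+\eps)=m\gamma\mu+B(\eps,\eps)
+\gamma\,O\big(\mu^2+\mu^{\frac12}\|\eps\|\big).\label{eq:BV}
\end{gather}
\end{propo}

\begin{proof}
The estimates \eqref{eq:MV} follow from \eqref{eq:MH}, \eqref{eq:inter} and
\eqref{eq:tails}. For the other two, we cut off the tails of the waves and read their
interaction from the kernel of $|D|^\alpha$.

Fix an even $\theta\in C_c^\infty((-\frac1{24},\frac1{24}))$ equal to $1$ near $0$.
Let $R_j^\circ:=\theta(\frac{\cdot-z_j}z)R_j$ and $V^\circ:=R_1^\circ-R_2^\circ$. Then
\begin{equation}\label{eq:cut}
\|R_j-R_j^\circ\|_{H^1}\lesssim z^{-\alpha-\frac12}\lesssim\mu^{\frac32},\qquad
\|R_j-R_j^\circ\|_{L^\infty}\lesssim\mu^2 .
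\end{equation}
Outside the support of $R_j^\circ$, the singular integral formula for $|D|^\alpha$
reads
\begin{equation}\label{eq:kernel}
AR_j^\circ(y)=-c_\alpha\int\frac{R_j^\circ(y')}{|y-y'|^{\alpha+1}}\,dy' .
\end{equation}
Moreover, for $s\in\{\alpha+1,\alpha+2\}$,
\[
c_\alpha\iint\frac{R_1^\circ(y)R_2^\circ(y')}{(y-y')^s}\,dy\,dy'
=\kappa z^{-s}(1+O(\mu)).
\]
To see this, write $y=z_1+x$, $y'=z_2+x'$ and
$(y-y')^{-s}=z^{-s}\big(1-s\frac{x-x'}z+O(\frac{x^2+x'^2}{z^2})\big)$. For the
constant term, use $\int R_j^\circ=\int Q+O(\mu+z^{-\alpha})$. The linear term
vanishes by parity. The last term contributes a relative error
$O(z^{-2}\int_{|x|\leq z}\la x\ra^{1-\alpha}dx)=O(z^{-\alpha})$. With
\eqref{eq:kernel} and $\kappa z^{-\alpha-1}=m\mu^2$, we obtain
\begin{equation}\label{eq:force}
\la R_1^\circ,AR_2^\circ\ra=-m\mu^2+O(\mu^3),\qquad
\la R_1^\circ,\partial_yAR_2^\circ\ra=m\gamma\mu+O(\gamma\mu^2).
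\end{equation}

\emph{Proof of \eqref{eq:HV}.} For $f\in\{R_1,R_2,V\}$ we have
$\|H'(f)\|_{L^1}\lesssim\mu$, so by \eqref{eq:cut},
\[
H(f^\circ)-H(f)=\la H'(f),f^\circ-f\ra+O(\|f^\circ-f\|^2)=O(\mu^3).
\]
Since the supports are disjoint,
$H(V^\circ)=H(R_1^\circ)+H(R_2^\circ)-\la R_1^\circ,AR_2^\circ\ra$. The terms of order
$\mu^2$ cancel by \eqref{eq:MH} and \eqref{eq:force}.

\emph{Proof of \eqref{eq:BV}.} We have $\phi V^\circ=R_1^\circ$, and $\partial_yA$ is
skew-symmetric. Hence
\[
B(V^\circ,V^\circ)=\la R_1^\circ,\partial_yAR_2^\circ\ra,\qquad
2B(V^\circ,f)=\big\la(1-\phi)\partial_yAR_1^\circ+\phi\,\partial_yAR_2^\circ,f\big\ra .
\]
By \eqref{eq:kernel}, $|\partial_yAR_j^\circ(y)|\lesssim|y-z_j|^{-\alpha-2}$ for
$|y-z_j|\geq\frac z{12}$. Therefore
$|B(V^\circ,f)|\lesssim z^{-\alpha-\frac32}\|f\|\lesssim z^{-1}\mu^{\frac32}\|f\|$.
With $r:=V-V^\circ$, we expand
\[
B(V+\eps,V+\eps)=B(V^\circ,V^\circ)+B(\eps,\eps)+2B(V^\circ,r+\eps)+B(r,r+2\eps).
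\]
The first term is given by \eqref{eq:force}. By the previous bound, \eqref{eq:B} and
\eqref{eq:cut}, the last two are
$O\big(z^{-1}\mu^{\frac32}(\mu^{\frac32}+\|\eps\|)\big)$, as required.
\end{proof}

\section{Modulation}\label{sec:mod}

Let $Z$ be a large constant, to be fixed depending only on $\alpha$. Given $n>Z$ and a
time $S$, let $w$ be the solution of \eqref{eq:w} with
\begin{equation}\label{eq:data}
w(S)=V\left(\tfrac n2,-\tfrac n2\right).
\end{equation}
By Theorem~\ref{th:WP}, $w$ is global and smooth with values in $H^\infty$, which
justifies the computations below. No constant will depend on $Z$, $n$ or $S$.

\begin{defi}
Let $I$ be an interval whose largest element is $S$. We say that $w$ is
\emph{controlled} on $I$ if there are $z_1,z_2\in C^1(I)$, with
$z_1(S)=-z_2(S)=\frac n2$, such that $\eps:=w-V(z_1,z_2)$ satisfies on $I$
\begin{equation}\label{eq:boot}
\la\eps,\partial_y\tR_1\ra=\la\eps,\partial_y\tR_2\ra=0,\qquad z\geq Z,\qquad
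\|\eps\|\leq\mu^{\frac54}.
\end{equation}
\end{defi}

For a controlled solution we set
\[
\nu_1:=\dot z_1-\mu,\qquad \nu_2:=-\dot z_2-\mu,\qquad
\delta:=\mu^2+\mu^{\frac12}\|\eps\|,\qquad \cL:=A-3\tR_1^2-3\tR_2^2 .
\]
The usual bound of $\nu_j$ by $\|\eps\|$ is too weak for our purpose. It improves
after adding the time derivative of
\[
k_j:=\la\eps,Y_j\ra,\qquad\text{where}\quad
Y_j(y):=\int_{\mu(y-z_j)}^{y-z_j}\Lambda Q(s)\,ds .
\]

\begin{propo}\label{prop:mod}
If $Z$ is large and $w$ is controlled on $I$, then on $I$, for $j=1,2$,
\begin{gather}
|\nu_j|\lesssim\|\eps\|+\mu^2,\qquad \dot z=(2+o(1))\mu,\qquad
\dot\mu=-(1+o(1))\gamma\mu,\label{eq:mod1}\\
|k_j|\lesssim\mu^{-\frac12}\|\eps\|,\qquad
m\nu_j+\dot k_j=\la\eps,\tR_j\ra+O(\delta).\label{eq:mod2}
\end{gather}
\end{propo}

\begin{proof}
By \eqref{eq:H'V}, $H'(w)=\cL\eps-\mu(R_1+R_2)+N$, where
\[
N:=3R_1R_2V-3(V^2-\tR_1^2-\tR_2^2)\eps-3V\eps^2-\eps^3,\qquad
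\|N\|_{L^2}\lesssim\mu^2 .
\]
Since $\partial_t\eps=\partial_yH'(w)-\partial_tV$, we get for a test function
$Y(t,y)$
\begin{equation}\label{eq:test}
\frac d{dt}\la\eps,Y\ra=-\la\cL\eps+\nu_1R_1+\nu_2R_2+N,\partial_yY\ra
-\dot\mu\la\Lambda R_1+\Lambda R_2,Y\ra+\la\eps,\partial_tY\ra .
\end{equation}
Note also that
\begin{equation}\label{eq:mudot}
\dot z=2\mu+\nu_1+\nu_2,\qquad \dot\mu=-\gamma\mu-\frac\gamma2(\nu_1+\nu_2).
\end{equation}
For $Y=\partial_y\tR_j$, the left-hand side of \eqref{eq:test} vanishes, and we find
\[
\|Q'\|_{L^2}^2\,\nu_j=O(\|\eps\|+\mu^2)+o(1)(|\nu_1|+|\nu_2|).
\]
This proves \eqref{eq:mod1}.

Now take $Y=Y_j$ and write $x=y-z_j$. The decay of $\Lambda Q$ gives
$|Y_j|\lesssim\la\mu x\ra^{-\alpha}$, hence $\|Y_j\|_{L^2}\lesssim\mu^{-\frac12}$ and
the bound on $k_j$. Next,
\[
\partial_yY_j=\Lambda\tR_j-\mu\,\Lambda Q(\mu x),\qquad
\partial_tY_j=-\dot z_j\partial_yY_j-\dot\mu\,x\,\Lambda Q(\mu x).
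\]
By scaling, $\|\mu\Lambda Q(\mu x)\|_{H^\alpha}\lesssim\mu^{\frac12}$ and
$\|x\Lambda Q(\mu x)\|_{L^2}\lesssim\mu^{-\frac32}$. Using $L\Lambda Q=-Q$,
\eqref{eq:inter} and $|\dot\mu|\lesssim\mu^2$, we deduce that
\[
\|\cL\partial_yY_j+\tR_j\|_{L^2}+\|\partial_tY_j\|_{L^2}\lesssim\mu^{\frac12},\qquad
\la R_i,\partial_yY_j\ra=m\mathbf 1_{i=j}+O(\mu^{\frac12}).
\]
Finally, $\la N,\partial_yY_j\ra$ and $\dot\mu\la\Lambda R_i,Y_j\ra$ are $O(\mu^2)$,
the latter because $Y_j$ is bounded. Inserting these estimates in \eqref{eq:test}
gives \eqref{eq:mod2}.
\end{proof}

\section{Proof of Theorem \ref{th:w}}\label{sec:proof}

\subsection{Monotonicity}
The following estimate is the core of the proof.

\begin{propo}\label{prop:main}
If $Z$ is large and $w$ is controlled on $I$, then on $I$
\[
\|\eps\|\lesssim\mu^{\frac32},\qquad
|\la\eps,\tR_1\ra|+|\la\eps,\tR_2\ra|\lesssim\mu^2 .
\]
\end{propo}

\begin{proof}
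Define
\[
p:=\frac12\int\phi w^2-M(Q)-m\mu,\qquad P:=\frac{|p|}{\mu^2}.
\]

\emph{1) The conservation laws bound $\eps$ by $p$.} By \eqref{eq:mod1}, $\mu$ is
smallest at time $S$. Hence \eqref{eq:MV} and \eqref{eq:HV}, used at times $S$ and
$t$, and the conservation laws give
\begin{equation}\label{eq:cons}
M(V+\eps)-M(V)=O(\mu^2),\qquad H(V+\eps)-H(V)=O(\mu^3).
\end{equation}
Recall that $\|\eps\|\leq\mu$. The first relation gives
$\la\eps,\tR_1-\tR_2\ra=O(\mu^2)$. Expanding $p$ with \eqref{eq:MV} and
\eqref{eq:tails} gives $p=\la\eps,\tR_1\ra+O(\mu^2)$. Thus
\begin{equation}\label{eq:proj}
\la\eps,\tR_j\ra=p+O(\mu^2),\qquad j=1,2 .
\end{equation}
In particular $|p|\lesssim\mu^{\frac54}$, and so
$\la\eps,\tR_j\ra^2\lesssim\mu^{\frac54}|p|+\mu^4$. By \eqref{eq:H'V},
\[
H(V+\eps)-H(V)=-\mu\la\eps,\tR_1+\tR_2\ra+\frac12\la\cL\eps,\eps\ra+O(\mu^3),
\]
so the second relation in \eqref{eq:cons} becomes
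\[
\|\eps\|^2-3\int(\tR_1^2+\tR_2^2)\eps^2=4\mu p+O(\mu^3).
\]
Apply Lemma~\ref{lem:coer} to $\eps(\cdot+z_1)$ and $\eps(\cdot+z_2)$. The two
intervals $|y-z_j|<\frac z{12}$ are disjoint and do not meet $J$. We obtain
\[
\int_Je(\eps)+\lambda\int_{\R\setminus J}e(\eps)
\leq4\mu p+C\mu^3+o(1)\left(\|\eps\|^2+\mu|p|\right).
\]
The left-hand side is at least $\lambda\|\eps\|^2$. For $Z$ large, it follows that
$p\geq-C\mu^2$, and that
\begin{equation}\label{eq:static}
\frac p{\mu^2}=P+O(1),\qquad \|\eps\|^2\lesssim\mu^3(1+P),\qquad
\int_Je(\eps)\leq\mu^3\big((4+o(1))P+C\big).
\end{equation}
By the definition of $\delta$ and by \eqref{eq:B}, we conclude that
\begin{equation}\label{eq:Beps}
\delta\lesssim\mu^2\sqrt{1+P},\qquad
B(\eps,\eps)\leq\gamma\mu^2\left(\Big(\frac52+o(1)\Big)P+C\right).
\end{equation}

\emph{2) The derivative of $p$.} The functions $\phi'=O(1/z)$ and
$\partial_t\phi=O(\mu/z)$ are supported in $J$. There, $w$ is $O(\mu)$ in
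$L^2\cap L^\infty$, by \eqref{eq:tails}. The last two terms of \eqref{eq:kato} are
therefore $O(\gamma\mu^2)$. Using \eqref{eq:BV} and then \eqref{eq:mudot},
\[
\dot p=-m\gamma\mu-m\dot\mu-B(\eps,\eps)+O(\gamma\delta)
=\frac{m\gamma}2(\nu_1+\nu_2)-B(\eps,\eps)+O(\gamma\delta).
\]
By \eqref{eq:mod2} and \eqref{eq:proj}, $m\nu_j=p-\dot k_j+O(\delta)$. Moreover
$\gamma|k_j|\lesssim\delta$ and $|\dot\gamma|\lesssim\gamma^2$. Hence
$q:=p+\frac\gamma2(k_1+k_2)$ satisfies
\begin{equation}\label{eq:q}
q=p+O(\delta),\qquad \dot q=\gamma p-B(\eps,\eps)+O(\gamma\delta).
\end{equation}

\emph{3) The differential inequality.} Let $F:=q/\mu^2$. By
\eqref{eq:static}--\eqref{eq:q} and \eqref{eq:mod1}, we have $F=P+O(\sqrt{1+P})$ and
\[
\frac{\dot F}\gamma=\frac{\dot q}{\gamma\mu^2}+(2+o(1))F
\geq\Big(1-\frac52+2+o(1)\Big)P-C\sqrt{1+P}.
\]
For $Z$ large, there is thus a constant $K$, depending only on $\alpha$, such that
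\[
\dot F\geq\frac\gamma4(F-K)\quad\text{on }I .
\]
Since $\eps(S)=0$, \eqref{eq:proj} gives $F(S)=O(1)$, and we may increase $K$ so that
$F(S)\leq K$. The function $(F(t)-K)\exp(\frac14\int_t^S\gamma)$ is non-decreasing,
and non-positive at $t=S$. Hence $F\leq K$ on $I$, and so $P\lesssim1$. We conclude by
\eqref{eq:static} and \eqref{eq:proj}.
\end{proof}

\subsection{Closing the bootstrap}
Consider the map
$(t,z_1,z_2)\mapsto\big(\la w(t)-V(z_1,z_2),\partial_y\tR_j\ra\big)_{j=1,2}$. It is
$C^1$, and at any point where \eqref{eq:boot} holds, its Jacobian matrix in
$(z_1,z_2)$ is $\|Q'\|_{L^2}^2\operatorname{diag}(1,-1)+o(1)$. We now fix $Z$ so large
that this matrix is invertible, and that Propositions~\ref{prop:mod}
and~\ref{prop:main} give
\begin{equation}\label{eq:improved}
\mu\leq\dot z\leq3\mu,\qquad \|\eps\|\leq\tfrac12\mu^{\frac54}
\end{equation}
for every controlled solution.

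By the implicit function theorem, $w$ is controlled on some interval ending at $S$,
with uniquely determined parameters. Let $I$ be the largest such interval, and
$t^*:=\inf I$. Since $\dot z\geq\mu(n)$ and $z\geq Z$, the time $t^*$ is finite. Since
the $\dot z_j$ are bounded, the parameters extend to $t^*$, where \eqref{eq:boot} and
the second bound in \eqref{eq:improved} still hold. The implicit function theorem then
extends them as $C^1$ functions beyond $t^*$. By maximality, $z(t^*)=Z$.

\subsection{System of ODEs}
Define $T_0$ by $aT_0^{\frac2{\alpha+3}}=Z$. Equation \eqref{eq:w} is autonomous, so
we may choose the time $S=S_n$ in \eqref{eq:data} in such a way that $t^*=T_0$. Call
$w_n$ the corresponding solution. As $z$ goes from $Z$ to $n$ with bounded speed,
$S_n\to+\infty$.

On $[T_0,S_n]$, let $\zeta_1:=z_1+k_1/m$ and $\zeta_2:=-z_2+k_2/m$. By \eqref{eq:mod2}
and Proposition~\ref{prop:main},
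\[
|k_j|\lesssim\mu,\qquad \dot\zeta_j=\mu+O(\mu^2).
\]
The sum $\zeta:=\zeta_1+\zeta_2=z+O(\mu)$ therefore satisfies, by \eqref{def:mu} and
\eqref{eq:a},
\[
\frac d{dt}\zeta^{\frac{\alpha+3}2}=(\alpha+3)z^{\frac{\alpha+1}2}\mu\,(1+O(\mu))
=a^{\frac{\alpha+3}2}+O(\mu).
\]
We integrate forwards from $T_0$. We have $\int_{T_0}^t\mu\leq z(t)$ by
\eqref{eq:improved}, and $\zeta^{\frac{\alpha+3}2}=z^{\frac{\alpha+3}2}+O(1)$. By the
choice of $T_0$, we get
$a^{\frac{\alpha+3}2}t=z^{\frac{\alpha+3}2}+O(z)=z^{\frac{\alpha+3}2}(1+O(\mu))$, that
is,
\[
at^{\frac2{\alpha+3}}=z+O(z\mu).
\]
The difference $\zeta_1-\zeta_2=z_1+z_2+O(\mu)$ vanishes at $S_n$, and we integrate it
backwards. Since $\dot z\geq\mu$ and $\alpha>1$,
\[
|z_1+z_2|\lesssim\mu+\int_t^{S_n}\mu^2\,dt'\leq\mu+\int_z^{+\infty}\mu(s)\,ds
\lesssim z\mu .
\]
Thus $z_1$ and $-z_2$ are both equal to $\frac a2t^{\frac2{\alpha+3}}+O(z\mu)$, and
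$z\mu=Cz^{-\frac{\alpha-1}2}\lesssim t^{-\frac{\alpha-1}{\alpha+3}}$. Since
$\|w_n-\tR_1+\tR_2\|\lesssim\mu$, we have proved that \emph{$w_n$ satisfies
\eqref{eq:goal} on $[T_0,S_n]$, with $C$ and $T_0$ independent of $n$.}

\subsection{Conclusion}
In particular, $\|w_n(t)\|\lesssim1$ on $[T_0,S_n]$. We use \eqref{eq:kato} and
Lemma~\ref{lem:flux} with the weight $\chi(|y|/\rho-1)$, $\rho\geq1$. For
$T_0\leq t\leq S_n$, they give
\[
\int_{|y|\geq2\rho}w_n(T_0)^2\leq\int_{|y|\geq\rho}w_n(t)^2+\frac{C(t-T_0)}\rho .
\]
Let $n$, then $\rho$, then $t$ tend to infinity. By \eqref{eq:goal} for $w_n$,
\[
\lim_{\rho\to\infty}\limsup_{n\to\infty}\int_{|y|\geq2\rho}w_n(T_0)^2=0 .
\]
By Rellich's theorem, a subsequence of $w_n(T_0)$ converges in $L^2$ to some
$w_0\in H^{\frac\alpha2}(\R)$. By interpolation it converges in $H^{s_0}$, where
$s_0=\frac{3-\alpha}4<\frac\alpha2$. Let $w\in C(\R,H^{\frac\alpha2}(\R))$ be the
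solution of \eqref{eq:w} with $w(T_0)=w_0$, and let $t\geq T_0$. By
Theorem~\ref{th:WP}, $w_n(t)\to w(t)$ in $H^{s_0}$, and hence weakly in
$H^{\frac\alpha2}$. The bound \eqref{eq:goal} passes to the weak limit. This proves
Theorem~\ref{th:w}, and with it Theorem~\ref{th:main}. \qed

\appendix

\section{Well-posedness}\label{app:WP}

The dispersion is written $|D|^{1+\alpha}$ in \cite{Guo}. In our notation, the result
reads as follows. It applies to both \eqref{fmKdV} and \eqref{eq:w}.

\begin{theo}[\cite{Guo}]\label{th:WP}
Let $s\geq s_0:=\frac{3-\alpha}4$. The Cauchy problem is locally well-posed in
$H^s(\R)$, on a time interval $[-T,T]$ which depends only on the $H^{s_0}$ norm of the
data. The flow is locally Lipschitz from $H^s$ to $C([-T,T],H^s)$. If
$s\geq\frac\alpha2$, the solution is global, and $M$ and $H$ are conserved.
\end{theo}

\section{Proof of the commutator estimate}\label{app:flux}

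\begin{proof}[Proof of Lemma~\ref{lem:flux}]
We may assume that $\phi$ has compact support. Indeed, constant weights contribute
nothing, so the general case follows by applying the estimate to
$\phi-\phi(\cdot-n)$ and letting $n\to\infty$, by dominated convergence.

We have $-\int\phi ff'=\frac12\int\phi'f^2$. For the non-local part, Plancherel's
formula and the symmetry $(\xi,\eta)\mapsto(-\eta,-\xi)$ give
\[
-\int\phi f\,\partial_y|D|^\alpha f=\frac1{8\pi^2}\iint
\frac{\xi|\xi|^\alpha-\eta|\eta|^\alpha}{\xi-\eta}\,
\widehat{\phi'}(\xi-\eta)\hat f(\eta)\overline{\hat f(\xi)}\,d\xi\,d\eta .
\]
If the quotient is replaced by $(\alpha+1)|\xi\eta|^{\frac\alpha2}$, the right-hand
side becomes $\frac{\alpha+1}2\int\phi'(|D|^{\frac\alpha2}f)^2$. By Young's inequality
for convolutions, it remains to check that
\[
\left|\frac{\xi|\xi|^\alpha-\eta|\eta|^\alpha}{\xi-\eta}
-(\alpha+1)|\xi\eta|^{\frac\alpha2}\right|\lesssim|\xi-\eta|^\alpha .
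\]
By symmetry and homogeneity, we may take $\xi=s+1$ and $\eta=s-1$. Both terms on the
left are then continuous in $s$, and equal to
$(\alpha+1)|s|^\alpha+O(|s|^{\alpha-2})$ as $|s|\to\infty$. Since $\alpha<2$, their
difference is bounded.
\end{proof}

\section{Proof of the coercivity property}\label{app:coer}

\begin{proof}[Proof of Lemma~\ref{lem:coer}]
Let $G_\lambda(f):=3\int Q^2f^2-\lambda^{-1}(\la f,Q\ra^2+\la f,Q'\ra^2)$. Each of its
terms is continuous along weakly convergent sequences of $H^{\frac\alpha2}$.

We first claim that $G_\lambda(f)\leq(1-\lambda)\|f\|^2$ for some $\lambda\in(0,1)$
and all $f$. Otherwise there are $f_n$ with $\|f_n\|=1$ and $G_{1/n}(f_n)>1-\frac1n$.
A weak limit $f$ is orthogonal to $Q$ and $Q'$, and satisfies
$3\int Q^2f^2\geq1\geq\|f\|^2$. Thus $f\neq0$ and $\la Lf,f\ra\leq0$. By
\eqref{eq:Qc} and $m>0$, the functions $\Lambda Q$, $Q'$, $f$ are linearly independent
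and mutually orthogonal for the form $\la L\cdot,\cdot\ra$, and
$\la L\Lambda Q,\Lambda Q\ra=-m<0$. This form is then non-positive on a space of
dimension $3$. But by Theorem~\ref{th:FL} it is positive definite on a subspace of
codimension $2$. This contradiction proves the claim.

Fix this $\lambda$, and suppose that the lemma fails for some $\eta>0$. Then there are
$f_n$ with $\|f_n\|=1$ and $G_\lambda(f_n)>(1-\lambda)\int_{-n}^ne(f_n)+\eta$. By lower
semicontinuity, a weak limit $f$ satisfies
$G_\lambda(f)\geq(1-\lambda)\int_{-\rho}^\rho e(f)+\eta$ for every $\rho$. Letting
$\rho\to\infty$ contradicts the claim.
\end{proof}

\end{document}
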